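\documentclass{article}

\usepackage{amsfonts, amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\bm{\mathbf{m}}

\title{The scaling limit of labelled 4-regular planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a uniformly random labelled connected 4-regular planar graph with $n$ vertices, with distances divided by $n^{1/4}$, converges to the Brownian sphere in the Gromov--Hausdorff--Prokhorov sense. The same holds for 2-connected and 3-connected 4-regular planar graphs, and for simple 4-regular maps. The main step is a theorem on first-passage percolation in the dual of an irreducible quadrangulation. The only enumerative input specific to each family is its asymptotic counting formula.
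\end{abstract}

\section{Introduction}

Exact enumeration is the basis of most of what is known about random planar graphs. General planar graphs were counted by Gim\'enez and Noy \cite{GN}, and cubic ones by Bodirsky, Kang, L\"offler and McDiarmid \cite{BKLM}. Noy, Requil\'e and Ru\'e \cite{NRR} found the first counting scheme for 4-regular planar graphs. From it they derived in \cite{NRR2} that the number of labelled ones is asymptotically $g\,n^{-7/2}\gamma^n n!$, with $\gamma\approx 4.10228$.

The exponent $-7/2$ is that of the classical families of unrooted planar maps, and these have a common shape at large scale. Le Gall \cite{LG} and Miermont \cite{Mi} proved that a uniform quadrangulation with $N$ faces, with distances divided by $N^{1/4}$, converges to a random compact metric measure space $\bm$, the \emph{Brownian sphere}. We use this limit to fix the normalisation of $\bm$. One expects that families of planar graphs with the same exponent have the same limit.

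For cubic planar graphs this was proved by Albenque, Fusy and Leh\'ericy \cite{AFL} and by Stufler \cite{StCubic}. Both proofs use the fact that 3-connected cubic planar graphs are dual to triangulations, where the methods of Curien and Le Gall \cite{CLG} for first-passage percolation apply. The 4-regular case has, to our knowledge, remained open. Here one has to control distances in the \emph{dual} of an \emph{irreducible} quadrangulation. Leh\'ericy \cite{Le} treated first-passage percolation along the edges of unconstrained quadrangulations and maps, and Fleurat \cite{Fl} obtained the limit of irreducible quadrangulations for their own graph distance. Neither result gives the dual distance, even when all edges have length one.

In this paper we determine the limit for the 4-regular families counted in \cite{NRR,NRR2}. A graph is viewed as its vertex set, with the graph distance and the uniform probability measure, and $\kappa X$ is the space $X$ with distances multiplied by $\kappa$. Convergence is in distribution, for the Gromov--Hausdorff--Prokhorov topology.

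Our main result is as follows.

\begin{theorem}\label{th:main}
Let $k\in\{1,2,3\}$ and let $G_n$ be uniform among the labelled $k$-connected 4-regular planar graphs with $n$ vertices. There is a constant $\kappa_k>0$ such that
$$
n^{-1/4}G_n\longrightarrow \kappa_k\,\bm .
$$
\end{theorem}

\begin{corollary}
The diameter of $G_n$, and the distance between two independent uniform vertices of $G_n$, converge in distribution to almost surely positive limits after division by $n^{1/4}$.
\end{corollary}

The proof applies to maps as well.

\begin{theorem}\label{th:maps}
The conclusion of Theorem \ref{th:main} holds, with suitable constants, for uniform rooted simple 4-regular maps and for uniform rooted 4-regular maps with $n$ vertices.
\end{theorem}

We now outline the argument. The scheme of \cite{NRR} decomposes graphs along vertex cuts. We decompose along cuts of at most four \emph{edges}. What remains is a \emph{core} $K$, whose dual $K^*$ is an irreducible quadrangulation. The advantage is that, given its size, the core has the same distribution in all our families, including the family of all 4-regular maps. The pieces that were removed act on the core as random lengths.

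Accordingly, give each edge $e$ of $K$ a length $\ell(e)\ge1$. Give each vertex $u$ a symmetric array of costs $w_u(e,f)\ge0$, indexed by its four edges. We call these data \emph{marks}. We assume that they are independent, that the lengths have a common law, that the arrays have a common law invariant under the dihedral group, and that both laws have exponential tails. A move from $e$ to $f$ through $u$ costs
\begin{equation}\label{eq:move}
\tfrac12\ell(e)+w_u(e,f)+\tfrac12\ell(f),
\end{equation}
and $D(e,f)$ is the least total cost of going from $e$ to $f$. We identify the edges of $K$ and $K^*$, and write $d$ for the graph distance in $K^*$.

\begin{theorem}\label{th:fpp}
Let $K$ be the core of a uniform rooted 4-regular map with $N$ vertices. There is a constant $c>0$, depending only on the law of the marks, such that in probability
$$
N^{-1/4}\max_{e,f}|D(e,f)-c\,d(e,f)|\longrightarrow0 .
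$$
\end{theorem}

The plan for proving this comes from \cite{CLG}: subadditivity in a half-plane produces $c$, and a lower bound is obtained by crossing layers. We replace the skeleton decomposition used there by the branching property of labelled trees, and we work in an unconstrained quadrangulation. The obstacle is that belonging to the core is a global property. We show that it can be decided locally along any path that comes from the root.

Finally, the size of the core is random, and its law depends on the family. To pass from one family to another we use the Tauberian argument of Stufler's common-core method \cite{StCore}, which builds on \cite{ABW,BFSS}. The reduction of graph distances to passage times on a core follows \cite{AFL,StCubic}. The steps are these.

\medskip
\begin{center}
\begin{tabular}{c}
\fbox{4-regular graphs $\longleftrightarrow$ cores with marks (Section 2)}\\
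$\big\Downarrow$\\
\fbox{Passage times in a strip of labelled trees (Section 3)}\\
$\big\Downarrow$\\
\fbox{Passage times in the core of a 4-regular map (Section 4)}\\
$\big\Downarrow$\\
\fbox{4-regular graphs and simple 4-regular maps (Section 5)}
\end{tabular}
\end{center}
\medskip

The constants $c$ and $\kappa_k$ come from subadditivity, and we do not compute them.

The paper is organised as follows. Section \ref{sec:cores} shows that the core exists, finds its law, and bounds the diameter of the removed pieces. Section \ref{sec:strip} constructs $c$. Theorem \ref{th:fpp} is proved in Section \ref{sec:irr}, and Theorems \ref{th:main} and \ref{th:maps} in Section \ref{sec:graphs}.

Throughout, \emph{w.h.p.} means with probability tending to 1. We write \emph{w.o.p.}, with overwhelming probability, if the probability of failure decays faster than every power of the relevant parameter. The letter $C$ denotes constants that may change from line to line.

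\section{Cores of 4-regular planar graphs}\label{sec:cores}

In this section $\cG$ is any one of the following families:
\begin{itemize}
\item the $k$-connected simple 4-regular planar graphs, for $k=1,2$ or $3$;
\item the simple 4-regular planar maps;
\item all 4-regular planar maps.
\end{itemize}
Each isomorphism class has weight $1/|\mathrm{Aut}|$. Let $a_n$ be the total weight of the members with $n$ vertices. It is the number of labelled graphs divided by $n!$, or the number of rooted maps divided by $4n$. Let $G_n$ be a member with $n$ vertices, chosen with probability proportional to its weight. This is the random object of Theorems \ref{th:main} and \ref{th:maps}. By \cite[Theorems 1--3]{NRR2}, and by \cite{Tu} for the last family, there are $a,\rho>0$ such that
\begin{equation}\label{eq:count}
a_n\sim a\,n^{-7/2}\rho^{-n}.
\end{equation}

\subsection{Tangles and networks}

For a set $S$ of vertices, $\partial S$ is the set of edges leaving $S$. Its size is even, and
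\begin{equation}\label{eq:submod}
|\partial(S\cup T)|+|\partial(S\cap T)|\le|\partial S|+|\partial T|.
\end{equation}
A \emph{piece} is a set $S$ with $|\partial S|\le4$ such that $S$ and its complement are nonempty and connected. Every set with $|\partial S|=2$ is a piece. The halves of the edges of $\partial S$ that are attached to $S$ are its \emph{legs}.

We use two \emph{gadgets}. The octahedron minus a vertex has four legs, and the octahedron with one edge cut has two. Both are 3-connected, and none of their vertices carries two legs. The \emph{closure} of a piece is obtained by replacing its complement with a gadget, respecting the cyclic order of the legs in an embedding. We define the following classes.
\begin{itemize}
\item A \emph{tangle} is a connected bridgeless graph or map with four ordered legs, whose closure is in $\cG$.
\item A \emph{network} is either empty, or a connected graph or map with two ordered legs whose closure is in $\cG$. For 3-connected graphs only the empty network exists.
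\item A \emph{core} is a 4-regular map with at least six vertices, whose only cuts with at most four edges are the sets of four edges around a vertex.
\end{itemize}
Tangles and networks are called \emph{parts}. A core is simple and 3-connected, so its embedding is unique up to reflection. Its dual is an irreducible quadrangulation, that is, a simple one in which every 4-cycle bounds a face. The number $I_m$ of rooted cores with $m$ vertices equals the number of rooted 3-connected maps with $m$ edges, and $I_m\sim C m^{-5/2}4^m$ \cite{Tu,MS}.

\begin{lemma}\label{lem:closure}
The closure of a piece of a member of $\cG$ is in $\cG$. Substituting tangles for the vertices of a core, and networks for its edges, gives a member of $\cG$.
\end{lemma}

\begin{proof}
Planarity and simplicity are clear, so we only check $k$-connectivity for $k=2,3$.

Let $S$ be a piece of $G$. Suppose that a set $X$ with $|X|<k$ disconnects the closure of $S$. The gadget minus $X$ is connected, so there is a component $A\subseteq S$. Replace each gadget vertex of $X$ by the vertex of $G-S$ at the end of the same leg, or discard it if it has no leg. The resulting set contains all neighbours of $A$ in $G$. As $G$ is $k$-connected, this set and $A$ cover $G$. Hence $G-S$ has at most two vertices, and since $|\partial S|\le4$ it has exactly one. The four legs then join four distinct vertices of $S$ to four distinct gadget vertices, and $X$ contains an end of each. This is a contradiction.

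For the second claim, remove fewer than $k$ vertices from the substituted graph. The untouched parts form a connected graph, because the core is 3-connected. Let $P$ be a touched part. At most one other part is touched, and at most one leg of $P$ leads to it. From the closure of $P$ delete the removed vertices of $P$, and the gadget vertex on that leg if there is one. The result is connected. So every remaining vertex of $P$ is joined to an untouched part.
\end{proof}

A graph with $j$ vertices and bounded degrees contains $O(j)$ copies of a gadget. Hence Lemma \ref{lem:closure} and \eqref{eq:count} give:
\begin{equation}\label{eq:pieces}
\text{the pieces with $j$ vertices have total weight } O(j^{-5/2}\rho^{-j}).
\end{equation}
Here the legs are ordered, and automorphisms fix them.

\begin{lemma}\label{lem:unique}
W.h.p.\ $G_n$ is obtained from a core by substituting parts with at most $n^{0.7}$ vertices each. For large $n$ such a representation is unique, and every piece with at most $n/2$ vertices meets at most one of its tangles.
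\end{lemma}

\begin{proof}
Suppose that a cut with at most four edges has more than $n^{0.7}$ vertices on both sides. Each side has at most two components. So there is a piece that has at least $n^{0.7}/2$ vertices, and whose complement does too. By \eqref{eq:count} and \eqref{eq:pieces}, this has probability at most
$$
Cn^{7/2}\sum_{n^{0.7}/2\le j\le n/2}j^{-5/2}n^{-5/2}=O(n^{-0.05}).
$$
Assume that there is no such cut, and call a set \emph{minor} if it has at most $n/2$ vertices.

First consider the maximal minor sets with two boundary edges. By \eqref{eq:submod} they are pairwise disjoint and non-adjacent. Replacing each by an edge gives a 4-edge-connected multigraph $G'$. We measure a set of vertices of $G'$ by the number of vertices of $G_n$ it represents, including those on its inner edges. By \eqref{eq:submod} again, the maximal minor sets of $G'$ with four boundary edges partition $G'$. Each is connected and bridgeless, since $G'$ is 4-edge-connected. Contracting them gives a core. This proves existence.

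Conversely, let $G$ be built from a core $K$ and parts with at most $n^{0.7}$ vertices. Tangles are bridgeless and $K$ is 4-edge-connected. So the two edges of a 2-edge cut lie in the same tangle, or on the same edge of $K$. In the first case the minor side is a subset of the tangle that carries no leg. The first step above therefore removes the networks and some subsets of tangles, and produces a 4-edge-connected $G'$.

Let $S$ be a minor set of $G'$ with four boundary edges. It splits at most four tangles. By \eqref{eq:submod}, adding them to $S$ keeps the boundary of size four. We get a cut of $K$ whose other side is large, so $S$ lies in a single tangle. Thus the second step returns the tangles. This proves uniqueness. The last assertion follows by intersecting the piece with $G'$.
\end{proof}

When this representation exists we say that $G_n$ \emph{has a core}, and we write $m_n$ for the number of vertices of the core.

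\subsection{The law of the core}

Give a part with $j$ vertices the weight $\rho^j/|\mathrm{Aut}|$. By \eqref{eq:pieces}, the total weights $\Theta$ of tangles and $\Xi$ of networks are finite. Normalising defines the \emph{Boltzmann laws}. Let $X\ge1$ be the total size of one tangle and two networks, chosen independently. Put $\mu=\EE X$, and let $S_m$ be a sum of $m$ independent copies of $X$. For large $j$,
\begin{equation}\label{eq:tail}
C^{-1}j^{-5/2}\le\PP(X=j)\le Cj^{-5/2}.
\end{equation}
The upper bound is \eqref{eq:pieces}. For the lower bound, cut an edge of a member of $\cG$ to obtain a network. In the 3-connected case, delete a vertex to obtain a tangle.

Take $m$ tangles and $2m$ networks, independent and Boltzmann. Let $\pi_{m,n}$ be the probability that their total size is $n$ and that each has at most $n^{0.7}$ vertices. Orient each core so that all outdegrees are two, and attach each network to the tail of its edge.

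\begin{lemma}\label{lem:law}
The following hold.
\begin{itemize}
\item[(a)] $4\Theta\Xi^2=1$. Given $m_n=m$, the core is uniform. The parts are independent of it, and are independent Boltzmann parts conditioned on the event defining $\pi_{m,n}$.
\item[(b)] W.h.p.\ $|n-\mu m_n|\le n^{0.8}$ and $\pi_{m_n,n}\ge n^{-2}$. Uniformly for $|n-\mu m|\le n^{0.8}$, we have $\PP(m_n=m)=(\mu+o(1))\pi_{m,n}$.
\item[(c)] Every sequence of integers $r\to\infty$ has a subsequence with the following property. There is a probability density $g$, whose Fourier transform has no zeros, such that for every real $y$ and $n=\mu r+yr^{2/3}+O(1)$, the function
$$
x\mapsto r^{2/3}\,\PP\big(m_n=\lfloor r+xr^{2/3}\rfloor\big)
$$
converges in $L^1$ to $x\mapsto\mu g(y-\mu x)$.
\item[(d)] Partition the vertices of the core into at most $\log n$ classes, by a rule that depends only on the core. W.h.p., for every class $A$, the parts attached to $A$ have total size $\mu|A|+O(n^{0.8})$.
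\end{itemize}
\end{lemma}

\begin{proof}
By uniqueness, the members of size $n$ having a core with $m$ vertices have total weight
\begin{equation}\label{eq:weight}
\frac{I_m}{4\epsilon m}\,\Theta^m\Xi^{2m}\rho^{-n}\pi_{m,n},
\end{equation}
where $\epsilon=2$ for graphs and $\epsilon=1$ for maps. The same count gives the conditional law in (a).

The renewal theorem gives $\sum_m\PP(S_m=n)\to1/\mu$. Since $X\ge 1$, we have $\sum_m\PP(S_m=j)\le1$ for all $j$. Therefore
\begin{equation}\label{eq:trunc}
\sum_m\big(\PP(S_m=n)-\pi_{m,n}\big)\le n\,\PP(X>n^{0.7})=o(1).
\end{equation}
Sizes truncated at $n^{0.7}$ have variance $O(n^{0.35})$, and truncation changes their mean by $O(n^{-0.35})$. By Bernstein's inequality, the sum of $\pi_{m,n}$ over $|n-\mu m|>n^{0.8}$ decays faster than every power of $n$.

The sum of \eqref{eq:weight} over $m$ is asymptotic to $a_n$. If $4\Theta\Xi^2>1$, the terms with $m\sim n/\mu$ exceed $a_n$. If $4\Theta\Xi^2<1$, the sum is $o(a_n)$, because $m\ge n^{0.3}/3$. So $4\Theta\Xi^2=1$. Then \eqref{eq:weight} is asymptotically proportional to $m^{-7/2}\pi_{m,n}$, which gives (b).

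By \eqref{eq:tail}, the variables $(S_r-\mu r)/r^{2/3}$ are tight, and $|\EE e^{i\theta X}|\le\exp(-|\theta|^{3/2}/C)$ for $|\theta|\le\pi$. Pass to a subsequence along which they converge. The limit is infinitely divisible, so its characteristic function has no zeros. Fourier inversion and dominated convergence show that it has a continuous density $g$, and that
$$
r^{2/3}\PP(S_m=j)-g\big((j-\mu m)/r^{2/3}\big)\to0
$$
uniformly in $j$ whenever $m\sim r$. Now (c) follows from (b), \eqref{eq:trunc} and Scheff\'e's lemma.

For independent truncated sizes, (d) holds w.o.p.\ by Bernstein's inequality. By (b), the conditioning multiplies probabilities by at most $n^2$.
\end{proof}

\subsection{The parts are short}

We need one fact on uniform rooted quadrangulations $Q_N$ with $N$ faces. For every $\varepsilon>0$, the diameter of $Q_N$ is at most $N^{1/4+\varepsilon}$ w.o.p.\ \cite{CFGN}. Note that $Q_N$ is the dual of $G_N$ when $\cG$ is the family of all maps. We write $\mu_0$ for the value of $\mu$ in this family.

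\begin{lemma}\label{lem:short}
In a Boltzmann part, the distance between two legs has exponential tails. W.h.p.\ every vertex of $G_n$ is within distance $n^{0.19}$ of a leg of its part.
\end{lemma}

\begin{proof}
By \eqref{eq:count}, the sum $A=\sum_i i^2a_i\rho^i$ is finite. We use this twice.

\emph{Faces.} We use a switching of the kind employed in \cite{MR}. Suppose that a member of $\cG$ has an embedding with a face of length at least $x$. Choose $j\ge3$ edges of this face, subdivide them, and join the new vertices by a cycle inside the face. The result is in $\cG$, and together with the cycle it determines the original member and the chosen edges. A member with $i$ vertices has at most $4i3^j$ cycles of length $j$. So if $b_i$ is the weight of the members with $i$ vertices that have such a face, then
$$
\binom xj\sum_i ib_i\rho^i\le4A(3/\rho)^j .
$$
Taking $j=\lfloor\rho x/6\rfloor$ shows that the sum is exponentially small in $x$. Consecutive legs of a piece are joined along a face of its closure, so the first claim follows. Moreover, w.o.p.\ all faces of all embeddings of $G_n$ have length at most $\log^2n$. On this event, any two legs of any piece are within distance $2\log^2n$.

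\emph{Nested pieces.} A chain of $j$ strictly nested pieces cuts $G_n$ into $j+1$ layers. Closing each layer gives a member of $\cG$ with one or two marked gadgets. Hence the expected number of such chains is at most $Cn^{7/2}(CA)^{j+1}$. A chain of length $x$ contains $\binom xj$ chains of length $j$. Taking $j$ to be a small multiple of $x$, we see that w.o.p.\ no chain is longer than $\log^2n$.

\emph{Small cores.} Let $K$ be a uniform core with $m\le n^{0.7}+2$ vertices. We claim that the diameter of $K^*$ is at most $n^{0.18}$, w.o.p.\ in $n$. We may assume that $m\ge n^{0.17}$. Apply Lemma \ref{lem:law} to the family of all maps. The numbers $\pi_{m,N}$ with $|N-\mu_0m|\le m^{0.75}$ add up to $1-o(1)$. So there is $N\sim\mu_0m$ with $\PP(m_N=m)\ge m^{-2}$. On that event $K^*$ is an isometric subgraph of $Q_N$, as explained in Section \ref{sec:trees}. The claim follows from the bound on the diameter of $Q_N$.

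The members of $\cG$ with $n$ vertices that can be built from a given core with $m$ vertices, with parts of any size, have weight at most $\rho^{-n}\Theta^m\Xi^{2m}=\rho^{-n}4^{-m}$. We sum this over the cores violating the claim. It follows that w.o.p.\ every core with at most $n^{0.7}+2$ vertices from which $G_n$ can be built has a dual of diameter at most $n^{0.18}$. Its faces have length at most $\log^2n$, so its own diameter is $O(n^{0.18}\log^2n)$.

\emph{Conclusion.} Assume all these events. Let $S_0$ be a part, and subdivide one of its edges or legs by a vertex $v$, which we add to $S_0$. Take a maximal chain of pieces $S_0\supset S_1\supset\dots\supset\{v\}$. It has $O(\log^2n)$ terms.

Fix $i$. Contract the complement of $S_i$ to a vertex $a$, and $S_{i+1}$ to a vertex $b$. Then, as long as possible, contract pieces that avoid $a$ and $b$, and suppress vertices of degree two other than $a$ and $b$. Call the result $K$. Every piece of $K$, or its complement, is a single vertex: for pieces separating $a$ from $b$ this holds by maximality of the chain.

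Suppose that $K$ has at least five vertices. Then it has no vertex of degree two, since such a vertex and a neighbour would violate this property, either directly or through a component of their complement. It follows that $K$ is a core. Moreover $G_n$ is built from $K$: if a contracted set has a bridge, the bridge cuts off a single leg, and we move that side into the network on this leg.

So in all cases $K$ has diameter $O(n^{0.18}\log^2n)$. Each vertex and each edge of $K$ can be crossed in $G_n$ in $O(\log^2n)$ steps. Adding over $i$, the distance from $v$ to a leg of $S_0$ is $O(n^{0.18}\log^6n)$.
\end{proof}

\section{Passage times in a strip of labelled trees}\label{sec:strip}

\subsection{Trees and quadrangulations}\label{sec:trees}

We recall the Cori--Vauquelin--Schaeffer bijection \cite{CS}. A \emph{Boltzmann tree} is a Galton--Watson plane tree with geometric offspring law of mean one, together with an integer \emph{depth} at each vertex. The root has depth 0, and the increments along the edges are independent and uniform in $\{-1,0,1\}$. (The depth is minus the usual label.) By \cite{BDG}, the probability that the tree reaches depth $h$ is
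\begin{equation}\label{eq:ph}
p_h=\frac{2}{(h+1)(h+2)}.
\end{equation}

The \emph{successor} of a corner is the next corner in contour order whose depth is larger by one. Condition the tree to have $N$ edges, an event of probability of order $N^{-3/2}$. Read the contour cyclically, and add a vertex $v_*$ as the successor of all the deepest corners. Joining each corner to its successor gives $Q_N$, with a uniform marked edge and a uniform marked vertex $v_*$. The root of the tree is the end of the marked edge that is farther from $v_*$. If $\Delta$ is the depth of $v_*$, a vertex of depth $j$ is at distance $\Delta-j$ from $v_*$. Each face contains exactly one edge of the tree.

The \emph{strip} is the plane graph obtained by the same rule from a sequence of independent Boltzmann trees indexed by $\mathbb Z$. The roots lie on a horizontal line, and everything else is drawn above it. A root with $j$ children has $j+1$ corners.

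The \emph{chain} of a vertex is the path of successors starting from its first corner. An edge issued from a corner of depth $j$ jumps only over corners of depth at most $j$. Consequently, the chains from two corners have merged at depth $j+1$ if no corner between them, inclusive, is deeper than $j$.

An \emph{$L$-root} is a vertex of depth $L$ whose strict ancestors all have depth less than $L$. Let $U_L$ be the labelled forest formed by the vertices that have no $L$-root as a strict ancestor. The following facts are immediate from the successor rule and the branching property.
\begin{itemize}
\item Given $U_L$, the subtrees at the $L$-roots are independent Boltzmann trees, with depths shifted by $L$. They span the strip that they define, which we call the \emph{strip at level $L$}. In the finite case it is read cyclically and includes $v_*$.
\item Every edge between $U_L$ and its complement has an $L$-root as an end. The edges at a vertex of $U_L$ of depth less than $L$, and their cyclic order, are determined by $U_L$.
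\item For $L\ge1$, the vertices of $U_L$ span a connected graph. A chain starting in $U_L$ at depth less than $L$ reaches depth $L$ at the first corner of an $L$-root.
\end{itemize}

A cycle is \emph{short} if it has length 2 or 4. In the strip, a vertex is \emph{hidden} if it lies strictly inside a short cycle, and \emph{visible} otherwise.

Now suppose that the dual of $Q_N$ has a core $K$. The faces of $K$ are vertices of $Q_N$. We call these \emph{visible} and the others \emph{hidden}. Short cycles are dual to boundaries of pieces. By Lemma \ref{lem:unique}, each short cycle has a side that contains no visible vertex, which we call its inside. A vertex is hidden exactly when it lies strictly inside a short cycle, since hidden vertices are the inner faces of the parts. The simple graph induced on the visible vertices is $K^*$. A path through hidden vertices joins two vertices of one face of $K^*$. As $Q_N$ is bipartite, it follows that $K^*$ is an isometric subgraph.

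\subsection{Routes}

The following definitions apply both to the strip and to $Q_N$. A \emph{link} is a pair of adjacent vertices. Give independent marks to all links and to all 4-cycles of the underlying simple graph: a length $\ell$ for each link, and an array $w$ for each 4-cycle. Let $\Lambda(x)$ be 1 plus the sum of the costs \eqref{eq:move}, over all 4-cycles through $x$ and all pairs of their links.

A \emph{site} is a vertex, or a link with two visible ends. The position of a link is its deeper end, and depths and distances of sites refer to their positions. A \emph{route} is a sequence of sites in which each move is of one of three kinds:
\begin{itemize}
\item between two links of a 4-cycle whose four vertices are visible, at the cost \eqref{eq:move};
\item between a link and one of its ends $x$, at cost $\Lambda(x)$;
\item between adjacent vertices $x$ and $y$, at cost $\Lambda(x)+\Lambda(y)$.
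\end{itemize}
Every move costs at least 1 and changes the position by distance at most 2. Joining consecutive positions by shortest paths gives the \emph{trace} of the route.

In $Q_N$, the moves of the first kind are exactly those defining $D$. The other moves do not reduce the cost between two links. Indeed, consecutive visible vertices $x,y$ of a path lie on a common face of $K^*$. Turning around $x$ and then around $y$, we go from any link of $K^*$ at $x$ to any link of $K^*$ at $y$ at cost at most $\Lambda(x)+\Lambda(y)$. We may therefore write $D$ for the least cost of a route between any two sites.

A route is \emph{admissible at level $L$} if it stays at distance at least 10 from $U_L$. The next lemma is the reason why the core can be studied by exploring the tree.

\begin{lemma}\label{lem:local}
Consider either the strip with $L\ge0$, or $Q_N$ with $L\ge1$. In the second case assume that there is a core, that $U_L$ contains a visible vertex, and that some visible vertex has depth at least $L+10$.

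Let $\gamma$ be a path at distance at least $9$ from $U_L$ that reaches depth $L+10$. Let $P$ be a path from an $L$-root $o$ to $\gamma$ that avoids $U_L-\{o\}$. Then a vertex $y$ within distance $3$ of $\gamma$ is hidden if and only if it is separated from $o$ by a short cycle avoiding $U_L$.

In particular, whether a sequence of sites with trace $\gamma$ is a route, and its cost, depend only on the marked plane graph formed by the vertices within distance $9$ of $P\cup\gamma$ in the strip at level $L$.
\end{lemma}

\begin{proof}
Let $Z$ consist of the vertices within distance 3 of $\gamma$, and those of depth at least $L+10$. This set is connected, since chains merge. It is infinite in the strip, and contains a visible vertex in $Q_N$. A short cycle meeting $U_L$ stays within distance 2 of $U_L$, so it avoids $Z$. Hence $Z$, and in particular $y$, is not inside it.

Now take a short cycle avoiding $U_L$. All of $U_L$ is outside it. In the strip this holds because the roots lie on the outer face and $U_L$ is connected for $L\ge1$. In $Q_N$ it holds because $U_L$ is connected and contains a visible vertex. So $y$ is inside the cycle exactly when the cycle separates $y$ from $o$.

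Such a cycle meets a path from $o$ to $y$ that follows $P$ and $\gamma$ and then makes at most three more steps. Whether it separates is decided by the parity of the number of crossings, which can be read from the cyclic orders at its vertices.
\end{proof}

\begin{lemma}\label{lem:regular}
Let $Y=\log^{15}n$. In the strip, the following hold w.o.p.\ in $n$.
\begin{itemize}
\item[(a)] At least $n^{5/2}$ of the trees with index in $[1,n^5]$ reach depth $3n$, and likewise for $[-n^5,-1]$.
\item[(b)] $\Lambda(x)\le Y$ for all vertices of depth at most $2n$ in the trees with index in $[-n^5,n^5]$.
\end{itemize}
In $Q_n$, w.o.p.\ $\Lambda(x)\le Y$ for all $x$.
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:ph} and Chernoff's bound. The same bound holds for the next $n^5$ trees on each side. So all vertices within distance 3 of those in (b) lie in trees with index in $[-2n^5,2n^5]$.

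Fix $A>0$. With probability $1-O(n^{-A})$, these trees have at most $n^{2A+10}$ corners in total. The number of corners of a vertex has a geometric tail. Whatever the past, the contour moves from a corner to a deeper one with probability at least $1/6$. So the number of corners having a given successor also has a geometric tail. By a union bound, all the relevant degrees are $O(\log^4n)$ and all the relevant marks are at most $\log^2n$, except with probability $O(n^{-A})$. This gives (b).

The proof for $Q_n$ is the same. Conditioning on the size multiplies probabilities by $O(n^{3/2})$.
\end{proof}

An edge with both ends at depth at most $2n$ cannot jump over a tree that reaches depth $3n$. So, on the event (a), consider the paths of length at most $2n^2$ that start at root $0$ and stay at depth at most $2n$. They remain in the trees with index in $[-n^5,n^5]$, and these trees determine them.

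\subsection{The time constant}

Let $x_0,x_1,\dots$ be the chain of root 0 in the strip. Let $\tau_h$ be the least cost of a route that is admissible at level 0, starts at $x_{10}$, and reaches depth $h$. We stop routes at their first site of depth at least $h$. By Lemma \ref{lem:local}, $\tau_h$ and an optimal route are determined by $U_{h+20}$ and the marks that it carries.

\begin{lemma}\label{lem:constant}
There is $c\in[1/2,\infty)$ such that $\tau_n/n\to c$ in probability. For every $\delta>0$, w.o.p.\ $\tau_n\le(c+\delta)n$. Moreover, there is a constant $\beta$ such that w.o.p.\ the route $x_{10},\dots,x_n$ costs at most $\beta n$.
\end{lemma}

\begin{proof}
Put $\bar\tau_h=\min(\tau_h,h^{1.1})$ and $b(h)=\EE\bar\tau_h$. Let $h$ be large, let $h^2\le n\le h^5$, and put $L_j=j(h+20)$. We construct an $L_j$-root $o_j$, determined by $U_{L_j}$ and its marks, starting with $o_0=x_0$.

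Let $\tau^{(j)}$ be the variable $\tau_h$ for the strip at level $L_j$, centred at $o_j$. If $\tau^{(j)}\le h^{1.1}$, follow an optimal route and then the chain of its last position. Otherwise follow the chain of $o_j$. In both cases let $o_{j+1}$ be the vertex reached at depth $L_{j+1}$. The variables $\tau^{(j)}$ are independent copies of $\tau_h$. By Lemma \ref{lem:local}, the routes used are also routes of the original strip, with the same costs.

On the event of Lemma \ref{lem:regular}, consecutive routes are joined along chains at cost at most $64Y$. A stage with $\tau^{(j)}>h^{1.1}$ costs at most $2(h+20)Y\le h^{1.1}$. Hence w.o.p.
\begin{equation}\label{eq:subadd}
\tau_n\le\sum_{j<J}\min(\tau^{(j)},h^{1.1})+64JY,\qquad J=\lceil n/h\rceil .
\end{equation}
Taking expectations gives $b(n)/n\le b(h)/h+h^{-1/2}$.

Apply this along $h,h^2,h^4,\dots$, with one last step to an arbitrary $n\ge h^2$. We obtain $b(n)/n\le b(h)/h+2h^{-1/2}$. Thus $b(n)/n$ has a finite limit $c$. A move changes the depth by at most 2 and costs at least 1, so $c\ge1/2$.

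Now take $h=\lfloor\sqrt n\rfloor$ in \eqref{eq:subadd}. Hoeffding's inequality shows that $\tau_n\le(c+\delta)n$ w.o.p. Together with $b(n)/n\to c$, this implies convergence in probability.

Finally, Lemma \ref{lem:regular} shows that $\Lambda(x_{10})$ has moments of all orders. The variable $\Lambda(x_i)$ is determined by the strip at level $i-10$, explored down to depth $i+10$. So, as $i\geq10$ runs through a residue class modulo 20, these variables are independent copies of $\Lambda(x_{10})$. The last claim follows from moment bounds for their sums.
\end{proof}

We also need a lower bound that holds for all starting points at once.

\begin{lemma}\label{lem:cross}
Fix $M,\delta>0$. W.h.p.\ as $h\to\infty$, the following holds for all $20$-roots $z$ in trees with index in $[-Mh^2,Mh^2]$. Every route that is admissible at level $0$, starts within distance $2$ of $z$ and reaches depth $h$ costs at least $(c-\delta)h$.
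\end{lemma}

\begin{proof}
Fix $\varepsilon,\sigma>0$. Call a 20-root \emph{deep} if its subtree reaches depth $\varepsilon h$. This has probability $p=O(\varepsilon^{-2}h^{-2})$. The number $W$ of 20-roots in one tree has mean at most 1, since this mean is the probability that the random walk of depths hits 20. By dominated convergence, a given tree contains two deep 20-roots with probability at most
$$
\EE\min(1,W^2p^2)\le p\,\EE\big[W\min(1,Wp)\big]=o(h^{-2}).
$$
Divide the trees under consideration into $O(M/\sigma)$ blocks of $\lceil\sigma h^2\rceil$ consecutive trees. The probability that some block contains two deep 20-roots is $O(M\sigma\varepsilon^{-4})+o(1)$.

Suppose that no block does. Then the chain of every $z$ merges, by depth $\varepsilon h+1$, with the chain of the first root of its own block or of the next block. Call these first roots \emph{grid roots}.

W.h.p.\ there are at most $h^3$ choices for $z$. By Lemmas \ref{lem:regular} and \ref{lem:constant}, w.h.p.\ all these chains cost at most $2\beta\varepsilon h$ between depth 10 (or 20) and depth $\varepsilon h+1$. Also, w.h.p.\ the variable $\tau_h$ of each of the boundedly many grid roots is at least $(c-\delta/2)h$.

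A route as in the statement can be extended backwards, at cost at most $5\beta\varepsilon h$, to an admissible route starting at depth 10 on the chain of a grid root. Choose $\varepsilon<\delta/(10\beta)$, and let $\sigma\to0$.
\end{proof}

\section{Passage times in the core}\label{sec:irr}

Put $H=N^{1/4}$. We write $d$ for the distance in $Q_N$, which extends that of $K^*$. The space $H^{-1}Q_N$ converges to $\bm$ \cite{LG,Mi}; see also \cite{Ma} for the statement with measures. Almost surely $\bm$ is homeomorphic to the sphere \cite{LGP} and its measure has full support. Hence, for all $\delta,\alpha>0$ there is $\eta_0>0$ such that, for large $N$, the following hold with probability at least $1-\alpha$.
\begin{itemize}
\item[(Q1)] The diameter of $Q_N$ is at most $H/\eta_0$, and every ball of radius $\delta H/2$ contains at least $\eta_0N$ vertices.
\item[(Q2)] Any two vertices at distance at least $\delta H$ from a vertex $o$ are joined by a path avoiding the ball of radius $\eta_0H$ around $o$.
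\end{itemize}
For (Q2), use the corresponding property of $\bm$, which follows from compactness and the topology of the sphere.

Each part of the dual map has at most $N^{0.7}$ vertices. So (Q1) also shows that
\begin{equation}\label{eq:dense}
\text{w.h.p.\ every vertex of $Q_N$ is within distance $o(H)$ of a visible vertex.}
\end{equation}

\begin{lemma}\label{lem:upper}
For every $\delta>0$, w.h.p.\ all visible vertices $x,y$ satisfy
$$
D(x,y)\le(c+\delta)\,d(x,y)+N^{0.01}.
$$
\end{lemma}

\begin{proof}
Put $h=\lfloor N^{0.001}\rfloor$. Call a level $L\ge1$ \emph{thin} if the number of $L$-roots is between 1 and $4h^5$. We first work with an unconditioned Boltzmann tree.

At a thin level, the tree stops before depth $L+h^3$ with conditional probability at least $1-4h^5p_{h^3}\ge1/2$. Hence w.o.p.\ there are at most $h^4$ thin levels.

At a level that is not thin, consider an $L$-root $o$ and the $h^5$ subtrees on each side of it. Given $U_L$, they are independent. So w.o.p.\ they satisfy Lemma \ref{lem:regular}(a) with $n=h$, and the strip that they define has $\tau_h\le(c+\delta/2)h$. By the remark after Lemma \ref{lem:regular}, the neighbourhood of an optimal route is then determined by these subtrees. In particular it is the same in the cyclic strip at level $L$.

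Take a union bound over $L$ and $o$, and condition on the size. We see that w.o.p.\ in $Q_N$ all these events hold, and $\Lambda\le Y=\log^{15}N$ everywhere. There are $O(N^2)$ choices of the marked edge and of $v_*$. So w.h.p.\ the events hold for all of these choices simultaneously.

Let $x\ne y$ be visible. Choose the marks so that $x$ is the root of the tree and $y=v_*$. Then Lemma \ref{lem:local} applies at every level $L\le\Delta-10$. We descend from $x$, starting along its chain. Suppose that we are at depth $L+10$ on the chain of an $L$-root. If $L$ is thin, we take one step along the chain. Otherwise we take the route found above and then follow chains, as in the proof of Lemma \ref{lem:constant}. This advances $h+20$ levels at cost at most $(c+\delta/2)h+64Y$. Within $3h$ levels of $v_*$ we simply follow a chain. The total cost is at most $(c+\delta)\Delta+3h^4Y$.
\end{proof}

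\begin{lemma}\label{lem:lower}
For every $\delta\in(0,c)$, w.h.p.\ the following holds. Every route that starts within distance $\delta H$ of the root of the tree, and ends within distance $\delta H$ of $v_*$, costs at least $(c-2\delta)(\Delta-6\delta H)$ whenever $\Delta\ge6\delta H$ and $2\delta<c$.
\end{lemma}

\begin{proof}
Fix $\alpha>0$, and assume (Q1), (Q2) and \eqref{eq:dense}. Put $c'=2c+1$. Choose $\eta<\min(\delta/4,\eta_0/(3c'+3))$, and let $h=\lfloor\eta H\rfloor$. Consider the multiples $L$ of $h+5$ with $2\delta H\le L\le\Delta-3\delta H$. There are boundedly many, and Lemma \ref{lem:local} applies at each of them.

For each such $L$, consider the portion of the route between the first visit of its trace to depth $L$ and its first site of depth at least $L+h$. These portions are disjoint. It suffices to show that, except with probability $O(\alpha)$, none of them can cost less than $(c-\delta)h$.

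\emph{A bad event.} Fix $M,\sigma>0$. Divide the cyclic sequence of subtrees at the $L$-roots into blocks of at most $\lceil\sigma H^2\rceil$ subtrees, all but one of this length. Call the first root of each block a grid root. For each grid root, cut the cycle just before it, and extend the resulting sequence on both sides with independent trees to form a strip. Links and 4-cycles that already existed keep their marks, and the others receive new ones.

Let $B_L$ be the event that the number of $L$-roots is between 1 and $MH^2$, and that one of the following occurs:
\begin{itemize}
\item some block contains two subtrees reaching depth $L+h$;
\item one of the extended strips violates the conclusion of Lemma \ref{lem:cross}, with $2M/\eta^2$ in place of $M$.
\end{itemize}
This event is determined by $U_{L+h+20}$, its marks, and the added randomness. For an unconditioned tree, \eqref{eq:ph} and Lemma \ref{lem:cross} give
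$$
\PP(B_L)\le p_L\big(CM\sigma\eta^{-4}+o(1)\big).
$$

\emph{Conditioning on the size.} The total number $\Sigma_k$ of edges of $k$ independent trees satisfies
$$
\PP(\Sigma_k=s)=\frac{k}{2s+k}\binom{2s+k}{s}2^{-2s-k}\le C\min(k^{-2},s^{-1}).
$$
Recall that $p_L\le C\delta^{-2}N^{-1/2}$, and that the size is $N$ with probability of order $N^{-3/2}$. By the bound $Ck^{-2}$, the probability in $Q_N$ of having more than $MH^2$ $L$-roots is at most $C\delta^{-2}M^{-2}$.

By (Q1), the subtrees at level $L+h+20$ have at least $\eta_0N/2$ edges in total, since they contain the ball of radius $\delta H/2$ around $v_*$, apart from $v_*$ itself. We condition on $U_{L+h+20}$ and use the bound $C/s$. The probability in $Q_N$ that both this and $B_L$ occur is at most
$$
C\delta^{-2}\eta_0^{-1}\big(M\sigma\eta^{-4}+o(1)\big).
$$
Choose $M$ large and then $\sigma$ small. With probability $1-O(\alpha)$, at each of our levels there are at most $MH^2$ $L$-roots and $B_L$ fails.

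\emph{No cheap portion.} Suppose that the portion at level $L$ costs less than $(c-\delta)h$. Let $o$ be the last vertex of $U_L$ on its trace. It is an $L$-root. The rest of the trace, with its neighbourhood of radius 10, lies within distance $c'h$ of $o$.

The $L$-roots separate the root of the tree from $v_*$. By (Q2), one of them is at distance at least $\eta_0H$ from $o$. Its block contains at most one subtree reaching depth $L+h$. So its chain merges with that of a grid root $o'$ by depth $L+h+1$. Hence
$$
d(o,o')\ge\eta_0H-2h-2>3c'h .
$$
It follows that the ball of radius $c'h+2$ around $o$ avoids the chain of $o'$: the first $c'h+2$ steps of this chain stay close to $o'$, and the later ones are too deep. Cutting the cycle before $o'$ only affects edges that have an end on this chain. So the ball of radius $c'h$ around $o$ is the same in the cyclic strip and in the strip cut at $o'$ and extended.

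Finally, consider the portion after its last site at distance less than 10 from $U_L$. It is admissible at level $L$, and it starts in $U_{L+20}$. So its trace passes through an $(L+20)$-root, and it has a site within distance 2 of that root. By Lemma \ref{lem:local}, from this site on it is a route of the extended strip, with the same cost. This contradicts the failure of $B_L$.
\end{proof}

\paragraph{Proof of Theorem \ref{th:fpp}.}
Fix a small $\delta>0$. Given $Q_N$, the marked edge and $v_*$ are independent and uniform. By Lemma \ref{lem:lower}, w.h.p.\ the conclusion of that lemma holds for all but a fraction $o(1)$ of their possible values.

Let $x,y$ be visible vertices. By (Q1), a fraction bounded away from zero of these values have the root of the tree within distance $\delta H$ of $x$, and $v_*$ within distance $\delta H$ of $y$. So at least one of them satisfies the conclusion of the lemma. Therefore, with probability arbitrarily close to 1,
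$$
D(x,y)\ge(c-2\delta)\big(d(x,y)-8\delta H\big)
$$
for all visible $x,y$. Lemma \ref{lem:upper} gives the matching upper bound. Passing from vertices to incident links changes $D$ by at most $2\log^{15}N$, and $d$ by at most 2. The diameter of $Q_N$ is of order $H$, so letting $\delta\to0$ completes the proof. \qed

\section{Labelled 4-regular planar graphs}\label{sec:graphs}

We return to an arbitrary family $\cG$ from Section \ref{sec:cores}. Its parts define marks as follows. The length of a network is the number of edges of a shortest path through it, both legs included. The empty network has length 1. For a tangle, $w(e,f)$ is the distance inside the tangle between the vertices carrying the legs $e$ and $f$. For independent Boltzmann parts, these marks are invariant under the dihedral group, and they have exponential tails by Lemma \ref{lem:short}. Let $c$ be the constant given by Theorem \ref{th:fpp} for this law.

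Let $\cK_m$ be the edge set of a uniform core with $m$ vertices and independent marks, with the metric $m^{-1/4}D$ and the uniform measure. We write $m_n$ for the size of the core in the family $\cG$, and $m^0_N$ for its size in the family of all maps. The index of $\cK$ is always taken independent of everything else.

\begin{lemma}\label{lem:transfer}
As $n\to\infty$, we have $\cK_{m_n}\longrightarrow c\mu_0^{1/4}\,\bm$.
\end{lemma}

\begin{proof}
We first prove this with $m^0_N$ in place of $m_n$. By Theorem \ref{th:fpp}, \eqref{eq:dense} and Lemma \ref{lem:law}(b), the space $\cK_{m^0_N}$ is close to $c\mu_0^{1/4}H^{-1}Q_N$ in the Gromov--Hausdorff sense. It remains to compare the measures.

Match each face of $Q_N$ with the endpoint, farther from the root of the tree, of the tree edge that it contains. This matches the faces with all but two of the vertices, each face being incident with its vertex. So we may replace the uniform measure on the vertices of $Q_N$ by the uniform measure on its faces, that is, on the vertices of the dual map. Partition the faces of $K^*$ into classes of diameter at most $\delta H$, using as few classes as possible. Their number is tight. By Lemma \ref{lem:law}(d), the parts attached to each class carry asymptotically the same proportion of the mass as the class itself. By \eqref{eq:dense}, they lie within distance $o(H)$ of it. This proves the claim for $m_N^0$.

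We now change the law of the index, following \cite{StCore}. Let $F$ be a bounded continuous function on the space of compact metric measure spaces. Put
$$
f_m=\EE F(\cK_m)-\EE F(c\mu_0^{1/4}\bm),
$$
with $f_m=0$ if there is no core with $m$ vertices. Take any sequence $n\to\infty$, and let $r=\lfloor n/\mu\rfloor$. Pass to a subsequence along which Lemma \ref{lem:law}(c) holds for both families, with densities $g$ and $g_0$. We may also assume that the functions $x\mapsto f_{\lfloor r+xr^{2/3}\rfloor}$ converge weak-$*$ in $L^\infty(\mathbb R)$ to a function $f$.

Apply the first part with $N=\lfloor\mu_0r+yr^{2/3}\rfloor$. It gives
$$
\int g_0(y-\mu_0x)f(x)\,dx=0\qquad\text{for all }y\in\mathbb R .
$$
The Fourier transform of $g_0$ has no zeros. By Wiener's Tauberian theorem, the translates of $g_0$ span a dense subspace of $L^1(\mathbb R)$. Hence $f=0$ almost everywhere, and
$$
\EE f_{m_n}\longrightarrow\mu\int g(-\mu x)f(x)\,dx=0 .
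$$
Since the sequence was arbitrary, the lemma follows.
\end{proof}

\paragraph{Proof of Theorems \ref{th:main} and \ref{th:maps}.}
Let $K$ be the core of $G_n$. Let $D$ be computed on $K$ from independent marks, and $\widetilde D$ from the actual parts of $G_n$. By Lemma \ref{lem:law}(a) and (b), w.h.p.\ the actual marks are distributed as independent marks conditioned on an event of probability at least $n^{-2}$. We show that this conditioning does not matter.

Fix $K$, and condition the independent marks to be at most $\log^2n$. This event holds w.o.p., and the conditioned law is still a product measure. If $D(e,f)\le s$, then this is witnessed by a route using at most $2s+1$ marks. Changing one of them changes the cost of the route by $O(\log^2n)$. Talagrand's convex distance inequality \cite{Ta} therefore gives
$$
\PP\big(D(e,f)\le s\big)\,\PP\big(D(e,f)\ge s+t\big)\le\exp\left(-\frac{t^2}{C(s+1)\log^4n}\right).
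$$
Let $\overline D(e,f)$ be a median of $D(e,f)$ given $K$. By Lemma \ref{lem:transfer}, w.h.p.\ all these medians are at most $n^{0.26}$. Taking $t=n^{0.2}$, we find that w.o.p.\ given such a $K$,
$$
\max_{e,f}|D(e,f)-\overline D(e,f)|\le n^{0.2}.
$$
An event that holds w.o.p.\ survives conditioning on an event of probability at least $n^{-2}$. So w.h.p.\ the same bound holds for $\widetilde D$, and the actual marks are at most $\log^2n$. In particular $\max|D-\widetilde D|\le2n^{0.2}$.

Let $x$ and $y$ be vertices of tangles that carry legs on the edges $e$ and $f$ of $K$. By the definition of the marks, the distance between $x$ and $y$ in $G_n$ is $\widetilde D(e,f)+O(\log^2n)$. By Lemma \ref{lem:short}, every vertex of $G_n$ is within distance $n^{0.19}+1$ of such a vertex. Since $m_n\sim n/\mu$, the Gromov--Hausdorff distance between $n^{-1/4}G_n$ and $\mu^{-1/4}\cK_{m_n}$ tends to zero in probability.

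For the measures, fix $\delta>0$. By Lemma \ref{lem:transfer} and the concentration above, w.h.p.\ the vertices of $K$ can be partitioned into at most $\log n$ classes such that the edges at each class have $\overline D$-diameter at most $\delta n^{1/4}$. The partition depends only on $K$. By Lemma \ref{lem:law}(d), the proportion of vertices of $G_n$ attached to each class agrees with the proportion of vertices of $K$ in it, up to a total error $o(1)$. As $K$ is regular, its uniform measures on vertices and on edges are also close. So the Gromov--Hausdorff--Prokhorov distance tends to zero as well. By Lemma \ref{lem:transfer},
$$
n^{-1/4}G_n\longrightarrow c\,(\mu_0/\mu)^{1/4}\,\bm .
$$
This holds for each of the five families, and proves both theorems. The corollary follows because the diameter and the law of the distance between two random points are continuous in this topology, and the measure of $\bm$ has no atoms. \qed

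\end{document}
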